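\documentclass[10pt]{article}
\usepackage{times}
\usepackage{amsmath,amsthm,amssymb,amscd}

\newtheorem{thm}{\indent Theorem}[section]
\newtheorem{cor}[thm]{\indent Corollary}
\newtheorem{lem}[thm]{\indent Lemma}
\newtheorem{prop}[thm]{\indent Proposition}
\theoremstyle{definition}
\newtheorem{rems}[thm]{\indent Remarks}
\numberwithin{equation}{section}

\newcommand{\Tube}{\operatorname{Tube}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ZD}{Z^{\Delta}}

\title{\bf\normalsize A SHORT PROOF OF THE CORRESPONDENCE BETWEEN\\
THE TUBE ALGEBRAS OF OCNEANU AND IZUMI}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\centerline{ABSTRACT}
\begin{quote}\footnotesize
Sato and Wakui identified Ocneanu's tube algebra with Izumi's, and the fusion algebra of the Turaev-Viro-Ocneanu TQFT with the center of Izumi's algebra, compatibly with the actions of $SL(2,\mathbb Z)$. We prove their theorem directly from the state sum. On a circle times a surface, the state sum contracts structure constants of Izumi's algebra. An annulus made of two triangles then produces the center, and the same annulus with one edge reversed produces the $S$-transformation. Ocneanu's theorem on the vector space of the torus, which the original proof quotes, is obtained along the way.
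\end{quote}

\section{Introduction}

Ocneanu \cite{Oc} extended the state sum of Turaev and Viro \cite{TV} to subfactors of finite index and finite depth. To study the resulting topological quantum field theory (TQFT) $\ZD$, he introduced an algebra $\Tube\Delta$ whose structure constants are state sums of a solid torus. Izumi \cite{Iz2} later defined an algebra $\Tube_I\Delta$ by formulas in intertwiners, along with an action of $SL(2,\mathbb Z)$ on its center.

Sato and Wakui \cite[Theorem 4.1, Corollary 4.3]{SW} proved that the two constructions agree. They gave an algebra isomorphism $\Tube\Delta\to\Tube_I\Delta$ and derived from it a conjugate linear isomorphism
$$\ZD(S^1\times S^1)\longrightarrow\cZ(\Tube_I\Delta),$$
which takes the fusion product to the product of the center and is $SL(2,\mathbb Z)$-equivariant. This is what allows invariants of $3$-manifolds to be read from Izumi's data.

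Their proof depends on Ocneanu's theorem that $\ZD(S^1\times S^1)$ is isomorphic to the center of $\Tube\Delta$. That theorem was worked out by Evans and Kawahigashi \cite{EK1,EK2} and by Kawahigashi, Sato and Wakui \cite{KSW}. Today one can also approach the torus through Kirillov's comparison of state sums with string nets \cite{Ki}, or through the comparison with the Reshetikhin-Turaev theory of the Drinfeld center \cite{Ba,TVi} and the description of that center by the tube algebra \cite{Iz2,Mu}. Each of these routes starts from a substantial theorem about $\ZD$.

In this paper we assume only that the objects in the statement exist: the state sum is independent of the triangulation, and Izumi's formulas define a $C^*$-algebra. We regard a colored annulus as an element of Izumi's algebra from the outset. Two triangles then show that the cylinder over the torus acts by
$$v\longmapsto h\sum_e e^*hve,$$
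where $e$ runs over an orthonormal basis for a trace and $h$ is an explicit positive invertible element. By elementary matrix algebra, the image is $h$ times the center. Reversing one edge shows that $S$ acts by the $*$-operation followed by the exchange of the two circles. We need no half-braidings, skein spaces, Verlinde basis or dimension count, and we make no separate use of the tetrahedral symmetry of $6j$-symbols.

Several ingredients are borrowed. That an annulus projects a semisimple algebra onto its center is the mechanism of the two-dimensional state sums of Fukuma, Hosono and Kawai \cite{FHK}; see also Lauda and Pfeiffer \cite{LP}. For finite gauge groups, Bullivant and Delcamp \cite{BD} relate tube algebras to reduction along a circle. The trace on the tube algebra is well known (see, for example, \cite{GJ}). The evaluation of a prism, the single tetrahedron for the Dehn twist, the decomposition of the pair of pants and the exchange map $P$ all occur in \cite{SW}, and we reprove what we use. Our contribution is to draw both the center and the $S$-transformation from the same prism that gives the product.

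Section 2 recalls the state sum. Section 3 introduces the tube algebras and computes the required cobordisms. Section 4 deduces the theorem and records a factor of the global index that is needed in its multiplicative part. Section 5 checks the normalization on lens spaces. Background on subfactors can be found in \cite{EK2}. Inner products are linear in the first variable.

\section{The State Sum of a Finite System of Sectors}

Let $M$ be an infinite factor. Let $\Delta$ be a finite set of mutually inequivalent irreducible endomorphisms of $M$ of finite index, containing $\id$ and closed, up to equivalence, under conjugation and irreducible decomposition of products. A subfactor of finite index and finite depth provides such a system. We write $d(\rho)$ for the statistical dimension and put $\lambda=\sum_{\rho\in\Delta}d(\rho)^2$.

Let $(\rho,\eta)=\{X\in M\mid X\rho(m)=\eta(m)X\text{ for all }m\in M\}$. For $a,b,c\in\Delta$ we fix an orthonormal basis $\cB_{ab}^c$ of $(c,ab)$, so that
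\begin{equation}\label{complete}
\sum_{c\in\Delta}\ \sum_{A\in\cB_{ab}^c}AA^*=1.
\end{equation}
The conjugate $\bar a\in\Delta$ comes with isometries $R_a\in(\id,\bar aa)$ and $\bar R_a\in(\id,a\bar a)$ satisfying
\begin{equation}\label{zigzag}
\bar R_a^*a(R_a)=R_a^*\bar a(\bar R_a)=d(a)^{-1}.
\end{equation}
Frobenius reciprocity \cite{Iz1} says that, for $X_1,Y_1\in(p,\rho a)$ and $X_2,Y_2\in(p,a\xi)$,
\begin{equation}\label{frob}
\begin{aligned}
\rho(\bar R_a^*)Y_1X_1^*\rho(\bar R_a)&=\frac{d(p)}{d(\rho)d(a)}X_1^*Y_1,\\
R_a^*\bar a(X_2Y_2^*)R_a&=\frac{d(p)}{d(a)d(\xi)}Y_2^*X_2 .
\end{aligned}
\end{equation}

As in \cite{SW}, triangulations are locally ordered and may be singular: they consist of simplices with ordered vertices, glued by order preserving maps. Edges are directed from the smaller vertex to the larger. A top-dimensional simplex is \emph{positive} if its order gives the orientation of the manifold, and \emph{negative} otherwise.

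A \emph{color} assigns an element of $\Delta$ to each edge, and an element of $\cB_{ab}^c$ to each triangle whose edges $[01],[12],[02]$ carry $a,b,c$. A positive colored tetrahedron has weight
\begin{equation}\label{tet}
\frac{1}{\sqrt{d(i)d(j)}}\,A^*B^*a(C)D\in\mathbb C .
\end{equation}
Here $a,i,j$ are the colors of $[01],[02],[13]$, and $A,B,C,D$ are those of $[023]$, $[012]$, $[123]$, $[013]$. A negative tetrahedron has the complex conjugate weight. An interior vertex has weight $\lambda^{-1}$, and an interior edge of color $a$ has weight $d(a)$. Vertices and edges on the boundary have the square roots of these weights.

For a compact oriented $3$-manifold $W$ with boundary color $x$, the state sum $Z(W;x)$ is the product of all weights, summed over the colors extending $x$. It depends only on $W$, the triangulation of $\partial W$ and $x$ (\cite{Oc}, \cite[Chapter 12]{EK2}; see also \cite{BW,TVi} for singular triangulations). Directly from the weights,
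\begin{equation}\label{reverse}
Z(-W;x)=\overline{Z(W;x)}.
\end{equation}

For a triangulation $\cK$ of a closed oriented surface $\Sigma$, let $V(\cK)$ be the Hilbert space having the colors of $\cK$ as an orthonormal basis. A cobordism $W$ defines a linear map by $\langle\Phi_Wx,y\rangle=Z(W;x\cup y)$, and gluing corresponds to composition. Let $\Phi_{\cK,\mathcal L}:V(\cK)\to V(\mathcal L)$ be the map of $\Sigma\times[0,1]$. Then $\Phi=\Phi_{\cK,\cK}$ is idempotent, and
$$\ZD(\Sigma)=V(\cK)/\operatorname{Ker}\Phi .$$
(The limit over triangulations used in \cite{SW} is canonically this quotient \cite{Ye}.) \emph{We identify $\ZD(\Sigma)$ with $\operatorname{Im}\Phi$ by means of $\Phi$.} An orientation preserving homeomorphism $\gamma$ of $\Sigma$ acts by the restriction to $\operatorname{Im}\Phi$ of
\begin{equation}\label{mcg}
\ZD(\gamma)=\Phi_{\gamma\cK,\cK}\,\gamma_*=\gamma_*\,\Phi_{\cK,\gamma^{-1}\cK},
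\end{equation}
where $\gamma_*$ transports colors.

On $S^1\times S^1$ we use coordinates $(s,t)\in(\mathbb R/\mathbb Z)^2$ and the product orientation. Following \cite{SW}, a matrix acts on the column $\binom ts$. Thus the generators
$$S=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad T=\begin{pmatrix}1&0\\1&1\end{pmatrix}$$
of $SL(2,\mathbb Z)$ act by $S(s,t)=(-t,s)$ and $T(s,t)=(s+t,t)$. Put $\sigma(s,t)=(t,s)$ and $Q(R)=\sigma R\sigma$. Then $Q$ is an automorphism of $SL(2,\mathbb Z)$ with $Q^2=\id$, and
$$S':=Q(S)=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad T':=Q(T)=\begin{pmatrix}1&1\\0&1\end{pmatrix}.$$
The \emph{fusion product} on $\ZD(S^1\times S^1)$ is $v\star v'=\Phi_{\Pi\times S^1}(v\otimes v')$, where $\Pi$ is a pair of pants with two incoming circles and one outgoing circle.

\section{Tube Algebras and State Sums over Surfaces}

Izumi's tube algebra \cite{Iz2} is the finite-dimensional $C^*$-algebra
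$$\cA=\Tube_I\Delta=\bigoplus_{\rho,a,\xi\in\Delta}(\rho a,a\xi).$$
The element given by $X\in(\rho a,a\xi)$ is written $(\rho a|X|a\xi)$, and the operations are
\begin{align}
(\rho a|X|a\xi)(\eta b|Y|b\zeta)&=\delta_{\xi,\eta}\sum_{c}\sum_{A\in\cB_{ab}^c}(\rho c|A^*a(Y)X\rho(A)|c\zeta),\label{prod}\\
(\rho a|X|a\xi)^*&=(\xi\bar a|X^\sharp|\bar a\rho),\qquad X^\sharp=d(a)\,\bar a(\rho(\bar R_a^*)X^*)R_a.\label{star}
\end{align}
The elements $1_\rho=(\rho\,\id|1|\id\,\rho)$ are orthogonal projections with sum $1$. We put
$$V=\bigoplus_\rho1_\rho\cA1_\rho,\qquad h_\rho=\sqrt{d(\rho)/\lambda},\qquad h=\sum_\rho h_\rho1_\rho .$$
The $*$-subalgebra $V$ contains the center $\cZ(\cA)$. The element $h$ is positive, invertible and central in $V$. Izumi's action $R\mapsto R_\Delta$ of $SL(2,\mathbb Z)$ on $\cZ(\cA)$ is generated by the restrictions of the following maps on $V$:
\begin{align*}
S'_\Delta(\rho a|X|a\rho)&=d(\rho)\,(\bar a\rho|R_a^*\bar a(X\rho(\bar R_a))|\rho\bar a),\\
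T'_\Delta f&=\mathbf tf,\qquad\mathbf t=\sum_\rho d(\rho)(\rho\bar\rho|R_\rho\bar R_\rho^*|\bar\rho\rho).
\end{align*}
That these maps preserve the center and define an action will also follow from our proof.

Give $S^1$ one vertex and one edge, and triangulate $S^1\times[01]$ as on the left of Figure \ref{fig}. A color of this annulus is called a \emph{tube}. It is a tuple $x=(\rho,a,\xi,p,X_1,X_2)$ with $X_1\in\cB_{\rho a}^p$ and $X_2\in\cB_{a\xi}^p$, and is written $X_1\otimes X_2$ in \cite{SW}.

\begin{figure}[htbp]
\centering
\setlength{\unitlength}{0.8cm}
\begin{picture}(13,3.5)
\put(1,1){\vector(1,0){2}}\put(1,3){\vector(1,0){2}}
\put(1,1){\vector(0,1){2}}\put(3,1){\vector(0,1){2}}
\put(1,1){\vector(1,1){2}}
\put(0.55,1.9){$\rho$}\put(3.15,1.9){$\xi$}
\put(1.9,0.6){$a$}\put(1.9,3.15){$a$}\put(2.15,2.6){$p$}
\put(1.2,2.3){$X_1$}\put(2.2,1.35){$X_2$}
\put(1.4,0){\footnotesize a tube}
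\put(5.5,1){\vector(1,0){2}}\put(5.5,3){\vector(1,0){2}}
\put(5.5,1){\vector(0,1){2}}\put(7.5,1){\vector(0,1){2}}
\put(5.5,1){\vector(1,1){2}}
\put(5.1,1.9){$e$}\put(7.65,1.9){$e$}
\put(6.4,0.6){$x$}\put(6.4,3.2){$y$}\put(6.2,2.15){$z$}
\put(6.3,0){\footnotesize $F_1$}
\put(10,1){\vector(1,0){2}}\put(12,3){\vector(-1,0){2}}
\put(10,1){\vector(0,1){2}}\put(12,1){\vector(0,1){2}}
\put(10,1){\vector(1,1){2}}
\put(9.6,1.9){$e$}\put(12.15,1.9){$e$}
\put(10.9,0.6){$x$}\put(10.9,3.2){$y$}\put(10.7,2.15){$z$}
\put(10.8,0){\footnotesize $F_2$}
\end{picture}
\caption{a tube, and two annuli whose edges carry tubes (the two sides marked $a$, or $e$, are identified)}\label{fig}
\end{figure}

For a triangulated oriented surface $F$, we give $S^1\times F$ the product orientation and triangulate it as follows. The prism over $[012]$, whose top $[0'1'2']$ is glued to its bottom, is cut into the tetrahedra
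\begin{equation}\label{prism}
[0122'],\qquad[011'2'],\qquad[00'1'2'].
\end{equation}
Over a positive triangle their signs are $+,-,+$. A color of $S^1\times F$ puts a tube on each edge of $F$. We write $(x,y;z)$ for a triangle of $F$ whose edges $[01],[12],[02]$ carry the tubes
\begin{equation}\label{xyz}
x=(\rho,a,\xi,p,X_1,X_2),\quad y=(\xi,b,\zeta,q,Y_1,Y_2),\quad z=(\rho,c,\zeta,r,Z_1,Z_2).
\end{equation}

Ocneanu's algebra $\Tube\Delta$ has the tubes as a basis. In the normalization of \cite{SW}, its product is
\begin{equation}\label{ocn}
x\bullet y=\frac{\lambda}{\sqrt{d(\rho)d(\zeta)}\,d(\xi)}\sum_zZ(S^1\times[012];x\cup y\cup z)\,z,
\end{equation}
and $x\bullet y=0$ if the adjacent circles of $x$ and $y$ have different colors.

By \eqref{complete}, the operators $X_2X_1^*$ form a basis of $(\rho a,a\xi)$. \emph{From now on we identify $\Tube\Delta$ with $\cA$ as a vector space} by
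\begin{equation}\label{ident}
x=\sqrt{d(a)/d(p)}\ (\rho a|X_2X_1^*|a\xi).
\end{equation}
Juxtaposition always means Izumi's product.

\begin{lem}\label{trace}
The functional $\tau(\rho a|X|a\xi)=\delta_{a,\id}\,\delta_{\rho,\xi}\,d(\rho)X$ is a faithful positive trace on $\cA$, and the tubes form an orthonormal basis for $\langle f,g\rangle=\tau(fg^*)$.
\end{lem}

\begin{proof}[\indent\bf Proof]
It suffices to show that $\tau(xy^*)=\delta_{x,y}=\tau(y^*x)$ for all tubes $x,y$. Both traces vanish unless $x$ and $y$ have the same labels $\rho,a,\xi$. So let $f=(\rho a|X|a\xi)$ and $g=(\rho a|Y|a\xi)$. The intertwining relations and \eqref{zigzag} give
\begin{align*}
\bar R_a^*a(Y^\sharp)&=d(a)\,\rho(\bar R_a^*)Y^*\bar R_a^*a(R_a)=\rho(\bar R_a^*)Y^*,\\
Y^\sharp\xi(R_a)&=d(a)\,\bar a\bigl(\rho(\bar R_a^*a(R_a))Y^*\bigr)R_a=\bar a(Y^*)R_a .
\end{align*}
Taking the term $c=\id$ in \eqref{prod}, we obtain
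$$\tau(fg^*)=d(\rho)\,\rho(\bar R_a^*)Y^*X\rho(\bar R_a),\qquad\tau(g^*f)=d(\xi)\,R_a^*\bar a(XY^*)R_a .$$
Let $X=X_2X_1^*$ and $Y=Y_2Y_1^*$ come from $x$ and $y$. By \eqref{frob}, both numbers equal $\delta_{x,y}\,d(p)/d(a)$, and \eqref{ident} gives the claim.
\end{proof}

\begin{prop}\label{reduction}
Let $F$ be a compact oriented triangulated surface with all vertices on its boundary, and fix a color of $S^1\times\partial F$. The state sum of $S^1\times F$ is the sum, over all choices of tubes on the interior edges of $F$, of the product of the following factors:
\begin{itemize}
\item $h_\rho$ for each vertex, where $\rho$ is the color of the circle over it;
\item $\langle xy,z\rangle$ for each positive triangle $(x,y;z)$, and $\langle z,xy\rangle$ for each negative one.
\end{itemize}
\end{prop}

\begin{proof}[\indent\bf Proof]
Over a vertex of $F$ lie one boundary vertex and one boundary edge, of total weight $h_\rho$. Over an open edge of $F$ lie two edges, with colors $a$ and $p$. We distribute their weight by giving $\sqrt{d(a)d(p)}$ to each adjacent side of a triangle.

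Consider a positive triangle with the tubes \eqref{xyz}. Over its interior lie the three tetrahedra \eqref{prism} and the triangles $[012]$, $[01'2']$, $[012']$. Call the colors of the latter $A\in\cB_{ab}^c$, $B\in\cB_{pb}^r$, $C\in\cB_{aq}^r$. By \eqref{tet}, the tetrahedra contribute
$$\sum_{A,B,C}\frac{Z_2^*A^*a(Y_2)C}{\sqrt{d(c)d(q)}}\cdot\frac{C^*a(Y_1^*)X_2B}{\sqrt{d(p)d(q)}}\cdot\frac{B^*X_1^*\rho(A)Z_1}{\sqrt{d(p)d(c)}} .$$
The sums over $B$ and $C$ disappear, because $\sum BB^*$ and $\sum CC^*$ act as the identity on $(r,pb)$ and $(r,aq)$. Including the weights of the three sides, we get
$$\sqrt{\frac{d(a)d(b)d(r)}{d(p)d(q)d(c)}}\ \sum_AZ_2^*\,A^*a(Y_2Y_1^*)X_2X_1^*\rho(A)\,Z_1 .$$
By \eqref{prod} and \eqref{ident} this is the coefficient of $z$ in $xy$, namely $\langle xy,z\rangle$. A negative triangle gives the complex conjugate. Finally, $\langle xy,z\rangle=0$ when the circles of $x,y,z$ do not match, so the sum over tubes need not be restricted.
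\end{proof}

Let $\cK$ be the triangulation of $S^1\times S^1$ with one vertex and the directed edges $(1,0)$, $(0,1)$, $(1,1)$. Its colors are the tubes with $\xi=\rho$, the three edges carrying $\rho,a,p$. By Lemma \ref{trace}, $V(\cK)=V$ as Hilbert spaces.

The reflection $\sigma$ preserves $\cK$. Let $P$ be the antiunitary involution of $V$ that equals $\sigma_*$ on colors. It exchanges $\rho$ with $a$ and $X_1$ with $X_2$, so that
\begin{equation}\label{P}
P(\rho a|X|a\rho)=\sqrt{d(\rho)/d(a)}\ (a\rho|X^*|\rho a).
\end{equation}
The map $\sigma\times\id$ reverses the orientation of the cylinder and takes the pair of boundary triangulations $(R\cK,\cK)$ to $(Q(R)\cK,\cK)$. Hence \eqref{reverse} and \eqref{mcg} give
\begin{equation}\label{PZ}
P\,\ZD(R)=\ZD(Q(R))\,P\qquad(R\in SL(2,\mathbb Z))
\end{equation}
on $V$. In particular $P$ commutes with $\Phi$, and so preserves $\ZD(S^1\times S^1)$.

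\begin{prop}\label{torus}
As a subspace of $V$,
$$\ZD(S^1\times S^1)=h\,\cZ(\cA).$$
For $v,v'$ in this subspace,
$$\ZD(S)v=P(v^*),\qquad\ZD(T)v=\mathbf tv,\qquad P(v\star v')=h^{-1}(Pv)(Pv').$$
\end{prop}

\begin{proof}[\indent\bf Proof]
\emph{The subspace.} For $f\in\cA$ put $\cE(f)=\sum_ee^*fe$, where $e$ runs over the tubes. This sum is the same for every orthonormal basis. Write $\cA=\bigoplus_iM_{n_i}(\mathbb C)$ and $\tau=\sum_i\tau_i\operatorname{Tr}_i$ with $\tau_i>0$, and use the matrix units divided by $\sqrt{\tau_i}$. We find
$$\cE(f)=\bigoplus_i\tau_i^{-1}\operatorname{Tr}_i(f)\,I_{n_i}.$$
Thus $\cE(f)$ is central, and $\cE(h^2)$ is invertible.

The cylinder over the torus is $S^1\times F_1$, where $F_1$ is the annulus in Figure \ref{fig}. It has a positive triangle $(x,e;z)$ and a negative triangle $(e,y;z)$. By Proposition \ref{reduction},
$$\langle\Phi x,y\rangle=\sum_{e,z}\langle hxe,z\rangle\langle z,ehy\rangle=\sum_e\langle hxe,ehy\rangle=\langle h\,\cE(hx),y\rangle .$$
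Hence $\Phi x=h\,\cE(hx)$, and $\operatorname{Im}\Phi\subset h\cZ(\cA)$. For central $f$ we have $\Phi(hf)=hf\,\cE(h^2)$. Since $\cE(h^2)$ is invertible in the center, the inclusion is an equality.

\smallskip
\emph{The map $S$.} Let $U(s,t)=(s,-t)$. Since $\sigma=SU$, we have $S^{-1}\cK=U\cK$, and $Py=S_*U_*y$ for every color $y$ of $\cK$. The cylinder from $\cK$ to $U\cK$ is $S^1\times F_2$, where $F_2$ is $F_1$ with the direction of its outgoing edge reversed. Its triangles $(x,e;z)$ and $(z,y;e)$ are both positive. Therefore
\begin{align*}
\langle\ZD(S)x,Py\rangle=\langle\Phi_{\cK,U\cK}x,U_*y\rangle
&=\sum_{e,z}\langle hxe,z\rangle\langle zhy,e\rangle\\
&=\sum_e\tau(e^*hxe\,hy)=\tau((\Phi x)y).
\end{align*}
For $v=\Phi v$ it follows that $\langle\ZD(S)v,Py\rangle=\langle y,v^*\rangle=\langle P(v^*),Py\rangle$. Thus $\ZD(S)v=P(v^*)$.

\smallskip
\emph{The map $T$.} The triangulation $T^{-1}\cK$ is the unit square cut along its other diagonal. For $x=(\rho,a,\rho,p,X_1,X_2)$, the color $T^{-1}_*x$ puts $\rho,a,p$ on the edges $(1,0)$, $(-1,1)$, $(0,1)$.

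To obtain a cylinder from $T^{-1}\cK$ to $\cK$, take one from $T^{-1}\cK$ to itself and attach a tetrahedron to its outgoing end along the faces $[012]$ and $[123]$. The ordered vertices of the tetrahedron lie over $(0,0),(1,0),(0,1),(1,1)$. It is positive, because its face $[013]$ is positive in the outgoing torus. The edge of color $a$ becomes interior, and a new boundary edge appears, whose color we call $r$. Hence $\ZD(T^{-1})=L\Phi$, where
$$Lx=\sum_z\frac{\sqrt{d(a)d(r)}}{d(p)}\bigl(Z_2^*X_1^*\rho(X_2)Z_1\bigr)z=\sqrt{\frac{d(a)}{d(p)}}\ (\rho p|X_1^*\rho(X_2)|p\rho)$$
and $z$ runs over the tubes $(\rho,p,\rho,r,Z_1,Z_2)$.

Put $\mathbf u=\sum_\rho(\rho\rho|1|\rho\rho)$. For any $X_1\in(p,\rho a)$ and $X_2\in(p,a\rho)$, formula \eqref{prod} gives
$$\mathbf u\,(\rho a|X_2X_1^*|a\rho)=(\rho p|X_1^*\rho(X_2)|p\rho).$$
So $L$ is multiplication by $\mathbf u$. The case $p=\id$, $X_1=\bar R_\rho$, $X_2=R_\rho$, together with \eqref{zigzag}, gives $\mathbf u\mathbf t=1$. Thus $\ZD(T)v=\mathbf tv$.

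\smallskip
\emph{The fusion product.} Identify the three vertices of a positive triangle, and glue the outgoing circles of two copies of $F_1$ to its edges $[01]$ and $[12]$. The result is a pair of pants $\Pi$, with outgoing circle $[02]$ and one vertex on each boundary circle. In Proposition \ref{reduction}, each annulus gives $\Phi$ and the triangle gives the product, except that this counts the factor $h_\rho$ of the common vertex twice. Hence
$$\Phi_{S^1\times\Pi}(x\otimes y)=h^{-1}(\Phi x)(\Phi y).$$
Both $\Pi\times S^1$ and $S^1\times\Pi$ are oriented as cobordisms from two copies of $S^1\times S^1$ to one. The exchange of factors restricts to $\sigma$ on each boundary torus, so it reverses these orientations. By \eqref{reverse}, $P(v\star v')=\Phi_{S^1\times\Pi}(Pv\otimes Pv')=h^{-1}(Pv)(Pv')$.
\end{proof}

\section{The Correspondence between the Two Tube Algebras}

The results of Sato and Wakui now follow on dividing by $h$.

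\begin{thm}[{\cite[Theorem 4.1]{SW}}]\label{main}
Let $\Delta$ be a finite system as in Section 2. The linear map $\varphi:\Tube\Delta\to\Tube_I\Delta$ given on tubes by
$$\varphi(X_1\otimes X_2)=\lambda^{-1/2}\Bigl(\frac{d(a)}{d(p)d(\rho)}\Bigr)^{1/4}\Bigl(\frac{d(a)}{d(p)d(\xi)}\Bigr)^{1/4}(\rho a|X_2X_1^*|a\xi)$$
is an isomorphism of algebras. It restricts to a linear isomorphism $\bar\varphi$ from $\ZD(S^1\times S^1)$ onto $\cZ(\Tube_I\Delta)$, and for every $R\in SL(2,\mathbb Z)$ we have a commutative square
$$\begin{CD}
\ZD(S^1\times S^1)@>{\ZD(R)}>>\ZD(S^1\times S^1)\\
@V{\bar\varphi}VV@VV{\bar\varphi}V\\
\cZ(\Tube_I\Delta)@>{Q(R)_\Delta}>>\cZ(\Tube_I\Delta).
\end{CD}$$
\end{thm}

\begin{proof}[\indent\bf Proof]
Under \eqref{ident} we have $\varphi(x)=\lambda^{-1}h^{-1/2}xh^{-1/2}$, so $\varphi$ is bijective. Proposition \ref{reduction} for a single triangle turns \eqref{ocn} into
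$$x\bullet y=\frac{\lambda\,h_\rho h_\xi h_\zeta}{\sqrt{d(\rho)d(\zeta)}\,d(\xi)}\,xy=\lambda^{-1}xh^{-1}y .$$
Hence $\varphi(x\bullet y)=\varphi(x)\varphi(y)$.

On $V$ the map $\varphi$ is multiplication by $\lambda^{-1}h^{-1}$. By Proposition \ref{torus}, it carries $\ZD(S^1\times S^1)$ onto $\cZ(\cA)$, and it transforms $\ZD(T)$ and $\ZD(S)$ into
$$f\longmapsto h^{-1}\mathbf thf=\mathbf tf\qquad\text{and}\qquad f\longmapsto h^{-1}P(hf^*).$$
The first map is $T'_\Delta$. The second is defined on all of $V$, and for $f=(\rho a|X|a\rho)$, formulas \eqref{star} and \eqref{P} give
$$h^{-1}P(hf^*)=\frac{d(\rho)}{d(a)}\,(\bar a\rho|(X^\sharp)^*|\rho\bar a)=d(\rho)\,(\bar a\rho|R_a^*\bar a(X\rho(\bar R_a))|\rho\bar a)=S'_\Delta f .$$
Since $S$ and $T$ generate $SL(2,\mathbb Z)$, the square commutes for all $R$.
\end{proof}

\begin{cor}[{\cite[Corollary 4.3]{SW}}]\label{cor}
The map
$$\phi=\lambda\,\bar\varphi\circ P:\ZD(S^1\times S^1)\longrightarrow\cZ(\Tube_I\Delta)$$
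is a conjugate linear isomorphism. It satisfies $\phi(v\star v')=\phi(v)\phi(v')$, and $\phi\circ\ZD(R)=R_\Delta\circ\phi$ for all $R\in SL(2,\mathbb Z)$.
\end{cor}

\begin{proof}[\indent\bf Proof]
We have $\phi(v)=h^{-1}Pv$, so Proposition \ref{torus} gives
$$\phi(v\star v')=h^{-2}(Pv)(Pv')=\phi(v)\phi(v').$$
The other assertions follow from Theorem \ref{main}, \eqref{PZ} and $Q^2=\id$.
\end{proof}

\begin{rems}
1. Theorem \ref{main} shows that $\operatorname{Im}\Phi$ is exactly the center of $\Tube\Delta$. This is Ocneanu's theorem, quoted as Theorem 4.2 in \cite{SW}.

2. In the arXiv version of \cite{SW}, the formula for $\varphi$ has an undefined letter $w$ in place of $\lambda$, and ends in $a\rho$ in place of $a\xi$. Our reading is the one required by the proof given there and by the type of $X_2X_1^*$.

3. In \cite{SW}, the map $\phi$ is described as induced by $\varphi\circ P$. This is literally so if $V/\operatorname{Ker}\Phi$ is embedded in $V$ by $\lambda\Phi$, a change which does not affect Theorem \ref{main}. With the embedding by $\Phi$, the factor $\lambda$ is necessary, because $P(v\star v')=\lambda\,(Pv)\bullet(Pv')$. This factor does not appear in \cite[Proposition 3.3]{SW}.
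\end{rems}

\section{Calculations for Lens Spaces}

We close with a check of the normalization. The unit of the fusion algebra is the vector $v_0$ of the solid torus $D^2\times S^1$. By Corollary \ref{cor}, $\phi(v_0)=1$, that is, $Pv_0=h$. Let $W_R$ be obtained by gluing $D^2\times S^1$ to $-(D^2\times S^1)$ by $R\in SL(2,\mathbb Z)$. Every lens space arises in this way. Gluing and \eqref{reverse} give
$$Z(W_R)=\langle\ZD(R)v_0,v_0\rangle=\langle h,\,hR_\Delta(1)\rangle=\overline{\tau(h^2R_\Delta(1))}.$$
For $R=I$ this is $\sum_\rho d(\rho)^2/\lambda=1$. For $R=S'$ we have $S'_\Delta(1)=\sum_\rho d(\rho)(\id\,\rho|1|\rho\,\id)$, and the value is $\lambda^{-1}$. These are the known invariants of $S^2\times S^1$ and $S^3$. If $\bar\varphi\circ P$ were itself multiplicative, the first value would be $\lambda^2$.

\begin{thebibliography}{99}\footnotesize

\bibitem{Ba} B. Balsam, Turaev-Viro invariants as an extended TQFT II, arXiv:1010.1222.

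\bibitem{BW} J. W. Barrett and B. W. Westbury, Invariants of piecewise-linear 3-manifolds, \emph{Trans. Amer. Math. Soc.} \textbf{348} (1996), 3997--4022.

\bibitem{BD} A. Bullivant and C. Delcamp, Tube algebras, excitations statistics and compactification in gauge models of topological phases, arXiv:1905.08673.

\bibitem{EK1} D. E. Evans and Y. Kawahigashi, On Ocneanu's theory of asymptotic inclusions for subfactors, topological quantum field theories and quantum doubles, \emph{Internat. J. Math.} \textbf{6} (1995), 205--228.

\bibitem{EK2} D. E. Evans and Y. Kawahigashi, \emph{Quantum Symmetries on Operator Algebras}, Oxford University Press, 1998.

\bibitem{FHK} M. Fukuma, S. Hosono and H. Kawai, Lattice topological field theory in two dimensions, \emph{Comm. Math. Phys.} \textbf{161} (1994), 157--175.

\bibitem{GJ} S. K. Ghosh and C. Jones, Annular representation theory for rigid $C^*$-tensor categories, arXiv:1502.06543.

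\bibitem{Iz1} M. Izumi, Subalgebras of infinite $C^*$-algebras with finite Watatani indices II: Cuntz-Krieger algebras, \emph{Duke Math. J.} \textbf{91} (1998), 409--461.

\bibitem{Iz2} M. Izumi, The structure of sectors associated with Longo-Rehren inclusions I. General theory, \emph{Comm. Math. Phys.} \textbf{213} (2000), 127--179.

\bibitem{KSW} Y. Kawahigashi, N. Sato and M. Wakui, $(2+1)$-dimensional topological quantum field theory from subfactors and Dehn surgery formula for 3-manifold invariants, \emph{Adv. Math.} \textbf{195} (2005), 165--204; arXiv:math/0208238.

\bibitem{Ki} A. Kirillov, Jr., String-net model of Turaev-Viro invariants, arXiv:1106.6033.

\bibitem{LP} A. D. Lauda and H. Pfeiffer, State sum construction of two-dimensional open-closed topological quantum field theories, arXiv:math/0602047.

\bibitem{Mu} M. M\"uger, From subfactors to categories and topology II. The quantum double of tensor categories and subfactors, \emph{J. Pure Appl. Algebra} \textbf{180} (2003), 159--219.

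\bibitem{Oc} A. Ocneanu, Chirality for operator algebras, in \emph{Subfactors (Kyuzeso, 1993)}, World Scientific, 1994, 39--63.

\bibitem{SW} N. Sato and M. Wakui, Computations of Turaev-Viro-Ocneanu invariants of 3-manifolds from subfactors, arXiv:math/0208242.

\bibitem{TVi} V. Turaev and A. Virelizier, \emph{Monoidal Categories and Topological Field Theory}, Progr. Math. 322, Birkh\"auser, 2017; see also arXiv:1006.3501.

\bibitem{TV} V. Turaev and O. Viro, State sum invariants of 3-manifolds and quantum $6j$-symbols, \emph{Topology} \textbf{31} (1992), 865--902.

\bibitem{Ye} D. N. Yetter, Topological quantum field theories associated to finite groups and crossed $G$-sets, \emph{J. Knot Theory Ramifications} \textbf{1} (1992), 1--20.

\end{thebibliography}

\end{document}
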